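\documentclass[twoside,leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Online Supply Chain Scheduling on a Single Machine:\\
No Constant Ratio, Even for Two Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-level supply chain scheduling, a manufacturer processes jobs preemptively on one machine and ships them to customers in batches, so as to minimize the total time from release to delivery plus the total delivery cost. Averbakh and Xue gave a $2$-competitive online algorithm for one customer. For many customers, the known guarantees grow with the instance. They include the ratio $3+P$ of Averbakh and Baysan, where $P$ is the ratio of the largest to the smallest job size, and the polylogarithmic ratio of Azar, Epstein, Je\.{z} and Vardi. To our knowledge, it has remained open whether a constant ratio is possible.

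We show that it is not, and we determine the optimal ratio up to a constant factor. For instances with at most $n$ jobs whose delivery costs differ by a factor of at most $\Delta$, it is
\[
\Theta\left(\min\left\{P,\ \frac{\log n}{\log\log n},\ \frac{\log (P\Delta)}{\log\log (P\Delta)}\right\}\right),
\]
for both deterministic and randomized algorithms. In terms of $P$ alone, we prove a lower bound of $P$ using two customers and two job sizes. In terms of $n$ alone, our upper and lower bounds are within a factor of $2+o(1)$, even when all delivery costs are equal. We also prove a lower bound of $\Omega(k^{1/3})$ for $k$ customers with equal delivery costs.
\end{abstract}

\section{Introduction}

A make-to-order manufacturer makes two kinds of decisions. It chooses the order in which to produce the jobs that it receives, and it chooses when to ship the finished goods. Customers would like their jobs soon, but each shipment has a fixed cost, so it can pay to hold a finished job until others for the same customer are ready. Offline models of this trade-off have been studied extensively; see Hall and Potts \cite{HP03} and the survey of Chen \cite{Chen10}.

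We study the basic online model. Jobs arrive over time, are processed preemptively on one machine, and are delivered in batches, each of which goes to a single customer. The objective is the total time from release to delivery plus the total delivery cost. Each of the two decisions is well understood in isolation. If deliveries are free, then the Shortest Remaining Processing Time rule (SRPT) is optimal \cite{Sch68}. If processing takes no time, then we have one TCP acknowledgment problem for each customer, and the best deterministic competitive ratio is $2$ \cite{DGS01}.

Much less is known about the combination. Averbakh and Xue \cite{AX07} gave an optimal deterministic $2$-competitive algorithm for one customer, and a $2k$-competitive algorithm for $k$ customers with equal delivery costs. Averbakh and Baysan \cite{AB13} obtained a ratio of $3+P$ for any number of customers, where $P$ is the ratio of the largest to the smallest processing time. Azar, Epstein, Je\.{z} and Vardi \cite{AEJV16} gave the first polylogarithmic ratio, and their result allows several identical machines. On two or more machines, a logarithmic loss is unavoidable even when deliveries are free \cite{LR07}. On one machine, however, we know of no previous lower bound larger than $2$.

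Our main result determines the competitive ratio on one machine. For $x\ge 1$, let $\ell(x)$ be the number $y\ge1$ with $y^y=x$, so that $\ell(x)=(1+o(1))\ln x/\ln\ln x$.

\begin{theorem}\label{thm:main}
Consider the instances with at most $n$ jobs in which processing times differ by a factor of at most $P$ and delivery costs differ by a factor of at most $\Delta$. The optimal competitive ratio on these instances is
\[
\Theta\big(\min\{P,\ \ell(n),\ \ell(P\Delta)\}\big).
\]
The upper bound is attained by deterministic algorithms, and the lower bound holds for randomized algorithms.
\end{theorem}

For $P$ alone and for $n$ alone, our bounds are sharper. No randomized algorithm has a ratio below $P$, even with two customers and two job sizes, which is within an additive $3$ of the guarantee in \cite{AB13}. As a function of $n$, the optimal ratio lies between $(\frac12-o(1))\ell(n)$ and $(1+o(1))\ell(n)$. The $O(\ell(n))$ upper bound extends to shipments with a joint replenishment cost structure.

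The case of equal delivery costs behaves differently. By Theorem~\ref{thm:main}, its dependence on $P$ is $\Theta(\log P/\log\log P)$ rather than linear. Nevertheless, the lower bound of $(\frac12-o(1))\ell(n)$ holds in this case, and the dependence on the number of customers must be polynomial: we prove a lower bound of $\Omega(k^{1/3})$. We do not close the gap between this bound and the upper bound of $2k$.

Our upper bounds start from the approach of \cite{AX07}, in which production is scheduled by a priority rule and deliveries are triggered by a threshold, as in \cite{DGS01}. The difficulty is that a batch of the optimal solution may be completed piecemeal by the online schedule. In the analysis, we ship part of such a batch each time its number of uncompleted jobs falls by a factor of $\theta$. This multiplies the delivery cost by about $\log_\theta n$ and the flow time by about $\theta$. To replace $n$ by $P\Delta$, we use size classes, a standard tool for flow time \cite{AALR02}. Within a class, we rank jobs by the time at which they would have been shipped if they had needed no processing.

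Our lower bounds use a familiar device from flow time minimization \cite{LR07,BC09}: a long stream of short jobs makes an algorithm pay indefinitely for its current backlog. The threat of such a stream forces the algorithm to postpone long jobs. We arrange for these jobs to be postponed on many different time scales, and to cost the algorithm a delivery on each scale. An offline schedule, which knows that the long stream will not come, completes the long jobs early and ships them together. A lower bound linear in $P$ was recently proved by Lu, Ren and Liu \cite{LRL26} for a different model, in which a batch of jobs is processed in parallel and cannot be interrupted.

\section{Preliminaries}

We write $(x)^+=\max\{0,x\}$ and $\log^+_\theta x=(\log_\theta x)^+$. The function $\ell$ is increasing, and $\ell(x^2)\le 2\ell(x)$ because $(2y)^{2y}\ge (y^y)^2$.

\paragraph{The Supply Chain Scheduling Problem:}
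Each customer $i$ has a delivery cost $c_i>0$. Each job $j$ has a release time $r_j\ge0$, a size $p_j>0$, and a customer $i(j)$. We write $p_{\min},p_{\max},c_{\min},c_{\max}$ for the extreme sizes and delivery costs, so that $p_{\max}/p_{\min}\le P$ and $c_{\max}/c_{\min}\le\Delta$.

A solution has two parts. A \emph{processing schedule} runs the jobs preemptively on one machine of unit speed, none before its release time, and determines the completion times $C_j$. These times are distinct. A \emph{delivery plan} is a collection of deliveries. A delivery to customer $i$ costs $c_i$ and instantly ships any set of completed jobs of that customer. Every job $j$ must be shipped, at some time $d_j\ge C_j$.

We call job $j$ \emph{pending} during $[r_j,C_j)$ and \emph{waiting} during $[C_j,d_j)$. The cost of a solution is $F+W+D$, where
\[
F=\sum_j (C_j-r_j),\qquad W=\sum_j (d_j-C_j),
\]
and $D$ is the total cost of the deliveries. Thus $F$ is the integral over time of the number of pending jobs, and $W$ is the integral of the number of waiting jobs. The \emph{flow time} of job $j$ is $d_j-r_j$. We fix an optimal solution and write its cost as $\OPT=F^*+W^*+D^*$. We will use the theorem of Schrage \cite{Sch68} that SRPT, which always runs a pending job with the least remaining work, minimizes $F$ over all processing schedules.

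\paragraph{The Online Problem:}
A job, together with its size and customer, is revealed at its release time. An algorithm is $\rho$-competitive on a class of instances if its expected cost is at most $\rho\cdot\OPT$ on every instance in the class. The instance is fixed before any random choices are made. Our lower bounds hold even if the algorithm is told the class in advance. They also hold if an additive constant is allowed, since all times, sizes and delivery costs can be multiplied by a large common factor.

\section{An $O(\log n/\log\log n)$-Competitive Algorithm}

We first give two lemmas that apply to any processing schedule. We then apply them to SRPT.

\subsection{Delivery Plans for a Fixed Processing Schedule}

\paragraph{The threshold rule:}
Fix $\lambda\in(0,1]$. Whenever the sum of $t-C_j$ over the waiting jobs of customer $i$ reaches $\lambda c_i$, where $t$ is the current time, we ship all of these jobs, including any job completed at time $t$. This rule can be run online alongside any processing schedule. The following is the analysis of \cite{DGS01}, with the two kinds of cost kept separate.

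\begin{lemma}\label{lem:rule}
Fix a processing schedule, and let $W$ and $D$ be the costs of any delivery plan for it. The waiting and delivery costs of the threshold rule add up to at most $(1+\lambda)D+(1+1/\lambda)W$.
\end{lemma}

\begin{proof}
Suppose that the rule delivers to customer $i$ at time $s$. Let $s'$ be the time of its previous delivery to $i$, or $-\infty$ if there is none. The delivery at $s$ and the waiting of its jobs together cost $(1+\lambda)c_i$. If the given plan delivers to $i$ during $(s',s]$, we charge this amount to that delivery. Otherwise, since the jobs shipped at $s$ were completed during $(s',s]$, the given plan ships them after $s$. They then contribute at least $\lambda c_i$ to $W$, and we charge this contribution. No delivery and no job is charged twice.
\end{proof}

It therefore suffices to exhibit, in hindsight, a cheap delivery plan for our processing schedule. We will assemble it from the following building block.

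\paragraph{The geometric plan:}
Fix a processing schedule, a nonempty set $G$ of jobs, an integer $\theta\ge2$, and a real number $\nu>0$. Let $u(t)$ be the number of jobs of $G$ that are not complete by time $t$. The \emph{geometric plan} ships all waiting jobs of $G$ whenever $u$ drops to $0$, and whenever it drops to a number in $\{1,\theta,\theta^2,\dots\}$ that is at least $\nu$.

\begin{lemma}\label{lem:geo}
The geometric plan makes at most $2+\log^+_\theta(|G|/\nu)$ deliveries. At any time $t$, the number of waiting jobs of $G$ is at most $2\theta(u(t)-1)^++\theta\nu$. If $\nu=1$, this number is also at most $\theta u(t)$.
\end{lemma}

\begin{proof}
The interval $[\nu,|G|]$ contains at most $1+\log^+_\theta(|G|/\nu)$ powers of $\theta$, which gives the first claim.

If $u(t)=0$, then no job of $G$ is waiting. Otherwise, let $z$ be the least member of $\{1,\theta,\theta^2,\dots\}$ that is at least $\max\{u(t),\nu\}$. Then $z\le\theta\max\{u(t),\nu\}$. Since $u$ decreases in steps of one, either $|G|\le z$ or the plan made a delivery when $u$ dropped to $z$. In both cases, at most $z-u(t)$ jobs are waiting. This proves the claim for $\nu=1$. It also proves the general claim when $u(t)\ge2$, since then $u(t)\le 2(u(t)-1)$. Finally, if $u(t)=1$, then $z-1=0$ when $\nu\le1$, and $z-1\le\theta\nu$ when $\nu>1$.
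\end{proof}

\subsection{Online Algorithm}

The algorithm \textsf{ALG-SRPT} processes the jobs by SRPT and ships them by the threshold rule.

\begin{theorem}\label{thm:srpt}
For every fixed $\lambda\in(0,1]$, the competitive ratio of \textsf{ALG-SRPT} on instances with at most $n$ jobs is at most $(1+\lambda+o(1))\,\ell(n)$.
\end{theorem}

\begin{proof}
Fix an integer $\theta\ge2$, and let $F$ refer to the SRPT schedule. We construct a delivery plan for this schedule. Consider a batch that the optimal solution ships at time $s$. At time $s$, we ship those of its jobs that SRPT has completed. Their waiting times are at most their flow times in the optimal solution. We ship the remaining jobs by the geometric plan with $\nu=1$. These jobs have all been released by time $s$, and none of them waits before $s$. By Lemma~\ref{lem:geo}, the number of them that are waiting is always at most $\theta$ times the number of them that are pending. Summing over the batches of the optimal solution, we get
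\begin{equation}\label{eq:plan}
D\le(3+\log_\theta n)\,D^*,\qquad W\le F^*+W^*+\theta F .
\end{equation}
Since $F\le F^*$, Lemma~\ref{lem:rule} shows that the algorithm pays at most
\[
(1+\lambda)(3+\log_\theta n)\,D^*+\big(1+(1+1/\lambda)(1+\theta)\big)(F^*+W^*).
\]
For large $n$, take $\theta=\lceil \ell(n)/\ln\ell(n)\rceil$. Then $\theta=o(\ell(n))$ and $\log_\theta n=(1+o(1))\ell(n)$, and the result follows.
\end{proof}

The algorithm does not need to know $n$. Since $\lambda$ is arbitrary, the optimal ratio is at most $(1+o(1))\ell(n)$.

The same argument applies when one delivery may serve any set $S$ of customers, at a cost $f(S)$ that is monotone in $S$.

\begin{corollary}
Suppose that there is an $\alpha$-competitive algorithm for the delivery cost $f$ when jobs need no processing. Then there is an $O(\alpha\,\ell(n))$-competitive algorithm for $f$ with arbitrary job sizes.
\end{corollary}

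\begin{proof}
Run SRPT, and present each job to the given algorithm at its completion time. In the plan constructed above, every delivery ships a subset of one optimal batch, and so costs no more than that batch. Hence \eqref{eq:plan} still holds, and the total cost is at most $F+\alpha(W+D)$. Take $\theta=\lceil\ell(n)\rceil+1$.
\end{proof}

For example, for the joint replenishment cost $f(S)=c_0+\sum_{i\in S}c_i$, the algorithm of Buchbinder et al.~\cite{BKLMS13} has $\alpha=3$.

\section{Removing the Dependence on the Number of Jobs}

The geometric plan needs many deliveries only if $u$ passes through many scales. When $u$ is large, the cost of a delivery is shared by many jobs. When $u$ is small, we would like to stop making deliveries and let the completed jobs wait. This is affordable if only a few customers are in that situation at a time. SRPT gives no such guarantee, so we change the processing schedule.

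\subsection{Algorithm Description}

The algorithm \textsf{ALG-Class} uses a partition of the positive reals into intervals, which we specify later. The \emph{class} of a job is the interval that contains its size.

\paragraph{Forming groups:}
A newly released job joins the \emph{open group} of its customer, and a new group is opened if there is none. A group $G$ of customer $i$ \emph{closes} at the time $s_G$ at which $\sum_{j\in G}(s_G-r_j)=c_i$. We write $c_G$ for this delivery cost. Closed groups are ranked in ascending order of closing time, with ties broken by a fixed order of the customers. Open groups are ranked after all closed groups, in any order. At any instant, we handle releases first, then closings, and then the choice of a job.

\paragraph{Choosing which job to process:}
The machine always works on the lowest class that has a pending job. If this class has a partially processed job, then that job is continued. Otherwise, we take the first group in the ranking that has a pending job in this class, and we start its longest such job. In particular, each class has at most one partially processed job.

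\paragraph{Deliveries:}
Completed jobs are shipped by the threshold rule with $\lambda=1$.

\paragraph{Runs:}
A \emph{run} is a nonempty set consisting of all jobs of one group $G$ and one class that are started at or after time $s_G$. It is \emph{active} from the start of its first job until the completion of its last job. Let $G'$ be the union of the runs of $G$. We will use two facts.
\begin{enumerate}
\item[(i)] Each class has at most one active run, and it processes no job outside that run while the run is active. Indeed, when a run of $G$ starts, no group ranked before $G$ has a pending job in the class. Those groups are closed and receive no further jobs, and every group that closes later is ranked after $G$.
\item[(ii)] At most one job of $G'$ is partially processed at any time. Indeed, when a job of $G'$ is started, all jobs of $G'$ in lower classes are complete. Until this job is complete, no other job of the same class or of a higher class is started.
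\end{enumerate}

\subsection{Analysis}

Number the classes that contain a job of the instance as $1,\dots,K$, in ascending order. Let $w\ge1$ and $0<a_1<\dots<a_K$ be such that the job sizes in class $h$ lie in $[a_h,wa_h]$. We begin with three lower bounds on the optimal cost.

\begin{lemma}\label{lem:opt}
Each of the following is at most $\OPT$:
\[
\text{(a) }\ \sum_G c_G,\qquad
\text{(b) }\ \sum_j\sqrt{c_{i(j)}\,p_{\min}},\qquad
\text{(c) }\ \sqrt{c_{\min}/p_{\max}}\ \sum_j p_j .
\]
\end{lemma}

\begin{proof}
For (a), consider a group $G$, and let $s'$ be the closing time of the previous group of its customer, or $-\infty$ if there is none. The jobs of $G$ are released during $(s',s_G]$. Either the optimal solution delivers to this customer during $(s',s_G]$, or the jobs of $G$ have total flow time at least $c_G$ in that solution. These charges are disjoint.

For (b) and (c), consider an optimal batch with delivery cost $c$. Number its jobs $1,\dots,g$ in non-increasing order of release time, and let $V$ be their total size. Jobs $1,\dots,j$ are all processed between $r_j$ and the delivery, so job $j$ has flow time at least $p_1+\dots+p_j$. The total flow time of the batch is therefore at least $g^2p_{\min}/2$. It is also at least
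\[
\sum_{j=1}^g\frac{p_j}{p_{\max}}(p_1+\dots+p_j)\ge \frac{V^2}{2p_{\max}} .
\]
By the inequality of arithmetic and geometric means, $c$ plus the total flow time is at least $g\sqrt{2cp_{\min}}$ and at least $V\sqrt{2c/p_{\max}}$. Summing over the batches gives (b) and (c).
\end{proof}

Next, we bound the cost of the processing schedule. Let $U$ be the integral over time of the number of jobs that have been released but not started.

\begin{lemma}\label{lem:flow}
The schedule of \textsf{ALG-Class} satisfies $U\le w\cdot\OPT$ and $F\le(w+K)\OPT$.
\end{lemma}

\begin{proof}
Fix a time, and let $V_h$ and $V_h^*$ be the remaining work of the pending jobs of class $h$ in our schedule and in the optimal schedule. Our schedule works on classes $1,\dots,h$ whenever one of them has a pending job. Hence $V_1+\dots+V_h\le V_1^*+\dots+V_h^*$ for every $h$. Multiply this inequality by $1/a_h-1/a_{h+1}\ge0$, where $1/a_{K+1}$ means $0$, and sum over $h$. We obtain
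\[
\sum_h V_h/a_h\le\sum_h V_h^*/a_h .
\]
Each released job that we have not started contributes at least $1$ to the left side. Each job that is pending in the optimal schedule contributes at most $w$ to the right side. Integrating over time gives $U\le wF^*$.

There are at most $K$ partially processed jobs at any time, and there are none when the machine is idle. Therefore $F\le U+K\sum_jp_j\le(w+K)\OPT$.
\end{proof}

We now construct a delivery plan to which Lemma~\ref{lem:rule} can be applied.

\begin{lemma}\label{lem:classplan}
For every integer $\theta\ge2$, the schedule of \textsf{ALG-Class} has a delivery plan with
\[
D\le\big(5+2K+\log_\theta(P\Delta)\big)\OPT,\qquad W\le(1+2\theta w+K)\OPT .
\]
If $K=1$, then it also has a delivery plan with $D\le3\OPT$ and $W\le(1+w)\OPT$.
\end{lemma}

\begin{proof}
For each group $G$, we make the following \emph{basic} deliveries. At time $s_G$, we ship the jobs of $G$ that are complete. Each job of $G$ that is partially processed at time $s_G$ is shipped as soon as it is complete. At the end of each run of $G$, we ship the waiting jobs of $G'$. This makes at most $1+2K$ deliveries. The jobs of $G\setminus G'$ wait for a total time of at most $\sum_{j\in G}(s_G-r_j)=c_G$. By Lemma~\ref{lem:opt}(a), this waiting adds up to at most $\OPT$ over all groups.

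Suppose first that $K=1$, and use only the basic deliveries. By fact (i), each run is processed without interruption, in an order with sizes $p_1\ge\dots\ge p_g$. Its jobs wait for a total time of $\sum_j(j-1)p_j\le\sum_j(g-j)p_j$. The last sum is at most the contribution of these jobs to $U$. Thus $W\le\OPT+U$, and the second claim follows from Lemmas~\ref{lem:opt}(a) and~\ref{lem:flow}.

For the first claim, let $\nu=\theta^{-1}\sqrt{c_{\min}/p_{\max}}$. In addition to the basic deliveries, we apply the geometric plan to each nonempty set $G'$. The basic deliveries can only reduce the number of waiting jobs, so the bounds of Lemma~\ref{lem:geo} remain valid.

We bound the waiting cost first. A set $G'$ has waiting jobs only while one of its runs is active. By fact (i), this holds for at most $K$ groups at a time, and only while the machine is busy. By fact (ii), the quantity $(u(t)-1)^+$ for $G'$ is at most the number of unstarted jobs of $G'$. Lemma~\ref{lem:geo} now gives
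\[
W\le\OPT+2\theta U+K\theta\nu\sum_jp_j\le(1+2\theta w+K)\OPT,
\]
where the last step uses Lemmas~\ref{lem:flow} and~\ref{lem:opt}(c).

To bound the delivery cost, let $\mu_G=\sqrt{c_G/p_{\min}}$. Then $\mu_G/\nu\le\theta\sqrt{P\Delta}$. Since $\log^+_\theta x\le x$ for $x>0$, we have
\[
\log^+_\theta(|G'|/\nu)\le\log^+_\theta(\mu_G/\nu)+\log^+_\theta(|G|/\mu_G)\le 1+\log_\theta(P\Delta)+|G|/\mu_G .
\]
The deliveries for $G$ therefore cost at most $(4+2K+\log_\theta(P\Delta))\,c_G+|G|\sqrt{c_G\,p_{\min}}$. We sum over the groups and apply parts (a) and (b) of Lemma~\ref{lem:opt}.
\end{proof}

It remains to choose the classes. Let $p^\circ$ be the size of the first job released. The \emph{factorial classes} are the intervals
\[
\Big[p^\circ\sqrt{(a-1)!},\ p^\circ\sqrt{a!}\Big)
\quad\text{and}\quad
\Big[p^\circ/\sqrt{a!},\ p^\circ/\sqrt{(a-1)!}\Big),\qquad a=2,3,\dots
\]
They do not depend on $P$ or $\Delta$.

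\begin{theorem}\label{thm:class}
With the factorial classes, \textsf{ALG-Class} is $O(\ell(P\Delta))$-competitive. With a single class, it is $(3P+9)$-competitive.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rule}, the algorithm pays at most $F+2(D+W)$, where $D$ and $W$ belong to any delivery plan for its schedule.

Let $y=\ell(P\Delta)$ and $h=\lfloor2\ell(P^2)\rfloor+1\le 6y$. Then $h!\ge(h/2)^{h/2}>P^2$, so only factorial classes with $a\le h$ contain jobs. Hence $K\le12y$, and we may take $w=\sqrt{6y}$. Let $\theta=\lceil\sqrt y\,\rceil+1$. Then $\theta w=O(y)$, and $\log_\theta(P\Delta)\le2y$ because $\theta^{2y}\ge y^y$. By Lemmas~\ref{lem:flow} and~\ref{lem:classplan}, each of $F$, $D$ and $W$ is $O(y)\cdot\OPT$.

With a single class, we have $K=1$ and may take $w=P$. The same two lemmas bound the ratio by $(P+1)+2(3+1+P)=3P+9$.
\end{proof}

The second bound in Theorem~\ref{thm:class} is weaker than the bound of \cite{AB13}. We include it only so that the proof of Theorem~\ref{thm:main} is self-contained.

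\section{A Lower Bound for Two Customers}

Both of our lower bounds use a main instance $I$ and a family of alternative instances $I_j$. The instance $I_j$ has the same jobs as $I$ before a time $t_j$, and then continues with a long stream of short jobs. The work that an algorithm has done by time $t_j$ therefore has the same distribution on $I$ and on $I_j$. We will use the following two observations.

\begin{lemma}\label{lem:pay}
Suppose that $g$ jobs of customer $i$ are pending at time $t$. Then, during $(t,t+T]$, the cost of the deliveries to $i$ plus the flow time accrued by the jobs of $i$ is at least $\min\{c_i,gT\}$.
\end{lemma}

\begin{proof}
If there is no delivery to $i$ in this interval, then each of the $g$ jobs accrues flow time throughout it.
\end{proof}

A \emph{stream} of jobs of size $q$, with length $T$ and starting time $t$, releases one job at each of the times $t,t+q,\dots,t+T-q$. Here $T$ is a multiple of $q$.

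\begin{lemma}\label{lem:stream}
Suppose that the jobs of size $q$ released before time $t$ have remaining work at least $V$ at time $t$, and that a stream of jobs of size $q$ with length $T$ starts at time $t$. Then the solution costs at least $VT/q$.
\end{lemma}

\begin{proof}
By any time $t'\in[t,t+T)$, the stream has released at least $t'-t$ units of work. So the pending jobs of size $q$ still have remaining work at least $V$, and there are at least $V/q$ of them.
\end{proof}

\paragraph{The instances:}
Fix a real number $P\ge1$ and an integer $R\ge1$. Let
\[
L=\lceil4PR\rceil,\qquad N_j=L^{R-j}\ \ (0\le j\le R),\qquad N=N_0,\qquad c=L^2N^2 .
\]
Note that $N\ge L\ge4$ and $c\ge16P^2N^2$. Customer $A$ has delivery cost $c$ and jobs of size $P$. Customer $B$ has delivery cost $1$ and jobs of size $1$. All streams consist of jobs of $B$.

At time $0$, the instance $I$ releases $N$ jobs of $A$ and starts a stream of length $t_0=\lceil PN\rceil$. Then come rounds $j=0,\dots,R-1$. Round $j$ begins at time $t_j$ with a \emph{gap} of length $P(N_j-N_{j+1})$, in which nothing is released. It continues with a stream of length $c/N_j$, and it ends at the time $t_{j+1}$ at which this stream ends. The work released before time $t_j$ is exactly $t_j+PN_j$, so every schedule has at least $PN_j$ of this work left at time $t_j$. Also,
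\[
t_R\le 3PN+c\sum_{a\ge1}L^{-a}\le c .
\]

For $0\le j<R$, the instance $I_j$ consists of the jobs of $I$ released before $t_j$, followed by a stream of length $H=3Nc$ that starts at $t_j$. Each of these instances has at most $N+c+H\le L^{3R+3}$ jobs, and the ratio of the delivery costs is $L^{2R+2}$.

\begin{lemma}\label{lem:opt1}
We have $\OPT(I)\le3c$ and $\OPT(I_j)\le(1+P/R)N_jH$.
\end{lemma}

\begin{proof}
On $I$, we process the jobs of $A$ first and ship them together, at a cost of $c+PN^2$. We then process the jobs of $B$ in order of release, and ship each one on completion. The machine is never idle before all jobs are complete. During the stream of round $j$, the remaining work is at most $PN_{j+1}+1$, so at most $PN_{j+1}+2$ jobs are pending. The flow time accrued during this stream, plus the cost of delivering the jobs of this stream, is at most
\[
(PN_{j+1}+3)\,c/N_j\le 4Pc/L\le c/R .
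\]
Outside these $R$ streams, the schedule lasts for $t_0+PN\le3PN$ time units, with at most $PN+2\le3PN$ jobs of $B$ pending. Delivering the jobs of the initial stream costs $t_0\le2PN$. The total is at most $2c+12P^2N^2\le3c$.

On $I_j$, we process each job of $B$ on release and ship it on completion, at a cost of $2$ per job. We process the jobs of $A$ one after another in the gaps, so that exactly $N_j$ of them remain at time $t_j$. We ship the completed ones at time $t_j$. The others are processed after the final stream and shipped together. The cost is at most
\[
2(t_j+H)+2c+Nt_j+N_j(H+PN_j)\le (N_j+2)H+(N+5)c\le(N_j+3)H .
\]
Since $N_j\ge L$, we have $3/N_j\le P/R$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:two}
If a randomized algorithm is $\rho$-competitive on $I,I_0,\dots,I_{R-1}$, then $\rho\ge PR/(R+4P)$. In particular, no randomized algorithm has a competitive ratio below $P$ on instances with two customers and job sizes $1$ and $P$.
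\end{theorem}

\begin{proof}
Let $Y_j$ be the remaining work of the jobs of $A$ at time $t_j$, and let $X_j=\min\{1,Y_j/(PN_j)\}$.

On $I$, at least $X_jN_j$ jobs of $A$ are pending at time $t_j$, and round $j$ has length at least $c/N_j$. By Lemma~\ref{lem:pay}, the algorithm pays at least $X_jc$ during $(t_j,t_{j+1}]$. Lemma~\ref{lem:opt1} therefore gives
\begin{equation}\label{eq:main1}
\sum_{j=0}^{R-1}\E[X_j]\le3\rho .
\end{equation}
On $I_j$, the jobs of $B$ released before $t_j$ have remaining work at least $(1-X_j)PN_j$ at time $t_j$. By Lemma~\ref{lem:stream}, the algorithm pays at least $(1-X_j)PN_jH$. Lemma~\ref{lem:opt1} gives $P(1-\E[X_j])\le\rho(1+P/R)$. Summing over $j$ and using \eqref{eq:main1}, we obtain $PR-3P\rho\le\rho(R+P)$, which is the first claim. The second follows by letting $R$ tend to infinity.
\end{proof}

\section{A Lower Bound for Equal Delivery Costs}

The preceding construction relies on one customer being much more expensive than the other. We now replace that customer by many customers of unit cost. If their jobs all had the same size, then an algorithm could complete the customers one at a time. We prevent this by using a different job size on each time scale.

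\paragraph{The instances:}
Fix integers $R\ge1$ and $s\ge32$, and let
\[
\sigma=sR,\qquad k=s^3R^3,\qquad L=s^3R^2 .
\]
There are $k+1$ customers $0,1,\dots,k$, each with delivery cost $1$. For $j=1,\dots,R$, let
\[
b_j=kL^j,\qquad q_j=b_j^{-2},\qquad T_j=\sigma/b_j=sL^{-(j+1)},\qquad t_j=T_1+\dots+T_j,
\]
and let $t_0=0$. Note that $\sum_{i\ge j}T_i\le2T_j$ and $\sum_{i\le j}b_i\le2b_j$.

The instance $I$ has $R$ phases, and phase $j$ lasts from $t_{j-1}$ to $t_j$. At its start, each of the customers $1,\dots,k$ releases $L^j$ \emph{long} jobs of size $\sigma q_j$, and customer $0$ releases $\sigma b_j$ \emph{short} jobs of size $q_j$. The $b_j$ long jobs have total size $T_j$, and so do the short jobs. Thus the phase has room for exactly half of its work.

Let $M=7kR$. For $1\le j\le R$, the instance $I_j$ consists of the first $j$ phases, followed by a stream of jobs of customer $0$. The stream starts at $t_j$, its jobs have size $q_j$, and its length is $M/b_j$, so it has $Mb_j$ jobs. Each of these instances has at most $(4\sigma+M)b_R\le11k^2RL^R$ jobs, and the sizes differ by a factor of at most $\sigma L^{2R-2}\le L^{2R}$.

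\begin{lemma}\label{lem:opt2}
We have $\OPT(I)\le(1+7/s)k$ and $\OPT(I_j)\le5M$.
\end{lemma}

\begin{proof}
On $I$, we process the long jobs of each phase during that phase, and we ship all long jobs at time $t_R$ using $k$ deliveries. We then process the short jobs of phases $R,R-1,\dots,1$, in this order, with one delivery at the end of each of these $R$ sets. A long job of phase $j$ has flow time at most $2T_j$, and a short job has flow time at most $4T_j$. Since $b_jT_j=\sigma$, the total cost is at most
\[
k+R(1+2\sigma+4\sigma^2)\le k+7R\sigma^2=(1+7/s)k .
\]

On $I_j$, we process the short jobs of each phase during that phase and ship them at its end. This costs $1+\sigma^2$ per phase. We process the jobs of the stream on release and ship them in $M$ batches of $b_j$ consecutive jobs. Each of these jobs has flow time at most $b_jq_j=1/b_j$, so each batch costs at most $2$. After the stream, we process the long jobs of phases $j,j-1,\dots,1$, in this order, with $k$ deliveries at the end of each of these sets. A long job of phase $i$ has flow time at most $4T_i+M/b_j$. The total cost is at most
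\[
R(1+\sigma^2)+2M+kR+\sum_{i\le j}\big(4\sigma+Mb_i/b_j\big)\le4M+R(k+6\sigma^2)\le5M ,
\]
where the last step uses $\sigma^2\le k$.
\end{proof}

\begin{lemma}\label{lem:equal}
If a randomized algorithm is $\rho$-competitive on $I,I_1,\dots,I_R$, then $\rho\ge(1-16/s)R$.
\end{lemma}

\begin{proof}
We may assume that $\rho\le R$. Let $X_jT_j$ be the remaining work of the long jobs of phase $j$ at time $t_j$, where $0\le X_j\le1$.

The algorithm spends $(1-X_j)T_j$ time units of phase $j$ on these long jobs. So the short jobs of phase $j$ have at least this much work left at time $t_j$. By Lemma~\ref{lem:stream}, the cost of the algorithm on $I_j$ is at least $(1-X_j)T_j\,(M/b_j)/q_j=(1-X_j)\sigma M$. Lemma~\ref{lem:opt2} gives
\begin{equation}\label{eq:held}
\E[X_j]\ge1-5\rho/\sigma\ge1-5/s .
\end{equation}

Now consider $I$. Starting at time $t_R$, lay out consecutive intervals $J_R,J_{R-1},\dots,J_1$, each open on the left and closed on the right, where $J_j$ has length $L^{-j}$. The time from $t_j$ to the start of $J_j$ is
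\[
\sum_{i>j}\big(T_i+L^{-i}\big)\le2\sum_{i>j}L^{-i}\le4L^{-(j+1)}=4T_j/s .
\]
At the start of $J_j$, the long jobs of phase $j$ therefore have remaining work at least $(X_j-4/s)T_j$, and at least $(X_j-4/s)b_j$ of them are pending. A customer that has $g$ of these pending jobs has $g\le L^j$. By Lemma~\ref{lem:pay}, this customer costs the algorithm at least $gL^{-j}$ during $J_j$. Summing over the customers, the algorithm pays at least $(X_j-4/s)k$ during $J_j$.

The intervals are disjoint, so by \eqref{eq:held} the expected cost on $I$ is at least $(1-9/s)kR$. Lemma~\ref{lem:opt2} now gives $\rho\ge R(1-9/s)/(1+7/s)\ge(1-16/s)R$.
\end{proof}

\begin{theorem}\label{thm:equal}
Even when all delivery costs are equal, the competitive ratio of every randomized algorithm is
\begin{enumerate}
\item[(a)] at least $(\frac12-o(1))\,\ell(n)$ on instances with at most $n$ jobs;
\item[(b)] $\Omega(k^{1/3})$ on instances with at most $k$ customers;
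\item[(c)] $\Omega(\min\{\ell(n),\ell(P)\})$ on instances with at most $n$ jobs and size ratio at most $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $s$, the logarithm of the number of jobs is at most $(2+o(1))R\ln R$ as $R$ grows. So for a given $n$ we may take $R=(\frac12-o(1))\ell(n)$. Part (a) follows from Lemma~\ref{lem:equal}, since $s$ is arbitrary.

For (b) and (c), take $s=32$, so that the ratio is at least $R/2$. There are $O(R^3)$ customers. The number of jobs and the size ratio are both at most $(\gamma R)^{\gamma R}$ for an absolute constant $\gamma$. We choose the largest $R$ that the given parameters allow. If they do not allow $R=1$, then the claims hold because every ratio is at least $1$.
\end{proof}

Finally, we combine the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three upper bounds are given by Theorems~\ref{thm:srpt} and~\ref{thm:class}.

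For the lower bound, suppose first that $P\ge\Delta$. Then $\ell(P\Delta)\le2\ell(P)$, and the claim follows from Theorem~\ref{thm:equal}(c).

Now suppose that $\Delta>P$, so that $\ell(P\Delta)\le2\ell(\Delta)$. Let $R=\lfloor\ell(\min\{n,\Delta\})/12\rfloor$. If $R=0$, then the claimed bound is a constant and there is nothing to prove. Otherwise, apply Theorem~\ref{thm:two} with the job size $P'=\min\{P,R\}$ in place of $P$. In that construction we then have $L\le4R^2$, so the number of jobs and the ratio of the delivery costs are both at most
\[
(4R^2)^{3R+3}\le(12R)^{12R}\le\min\{n,\Delta\}.
\]
The competitive ratio is at least $P'R/(R+4P')\ge P'/5=\Omega(\min\{P,\ell(n),\ell(\Delta)\})$, as required.
\end{proof}

\end{document}
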